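# Sharp Adaptive Aggregation over Sparse $\ell_q$-Hulls under Arbitrary Random Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aggregation of $M$ functions in random design regression. The target is the best linear combination under an $\ell_q$-constraint ($0<q\le1$), an $\ell_0$-constraint, or both. The only assumption on the data is $E(Y^2\mid\mathbf X)\le v^2$. We construct a clipped linear combination that attains the optimal rate of aggregation simultaneously over these classes, with leading constant one, exponential deviations and absolute constants. Given $v$, one estimator works at every confidence level. Given the confidence level, one estimator works for every $v$. No estimator does both, but the optimal rate in expectation is attained with no prior knowledge. For linear regression with $M$ arbitrary predictors, the excess risk is of order $v^2(M+\log(1/\delta))/n$ with probability $1-\delta$, which removes the factor $\log(n/M)$ from the best previous bound. The main tool is a local metric entropy bound for clipped linear spaces that holds for every probability measure and does not depend on the radius.

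**Keywords:** aggregation, sharp oracle inequality, sparse $\ell_q$-constraint, distribution-free regression, heavy tails, local metric entropy.

## 1. Introduction

An aggregation method combines given estimates of a regression function in order to predict almost as well as the best combination in a target class. The extra risk that it incurs is called the *regret*. Since the estimates may come from any source, a useful bound should assume little about them. Since the target class may be far from the truth, the approximation error should enter with constant one. It is also desirable that the bound hold with high probability, and that the method adapt to the target class.

Wang, Paterlini, Gao and Yang [24] identified the rates of aggregation over $\ell_q$-hulls, $0\le q\le1$, and showed that one estimator attains all of them. Their main result for random design (Theorem 2 there) holds in expectation, and requires a known bound $L$ on the regression function together with prior information on the errors. It comes in two forms.

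- For Gaussian errors of known variance, it covers the whole hull, but multiplies the approximation error by a constant.
- For errors with known exponential moments, it has leading constant one. However, it compares only with combinations bounded by $L$, and the regret has an extra term that is logarithmic in the size of the coefficients.

For fixed design and Gaussian errors, sharp universal bounds are known in expectation [22] and in deviation [7]; see [4, 21] for further developments. For random design, optimal deviation bounds have been obtained for model selection aggregation [1, 17] and for convex aggregation [16] when the response and the dictionary are bounded. General procedures for heavy tails [18, 19] give rates in terms of distribution-dependent complexities or under norm equivalence assumptions.

Without conditions on the design, even linear aggregation has not been settled. The estimator of Forster and Warmuth [9] has expected regret of order $M/n$. Mourtada, Vaškevičius and Zhivotovskiy [20] showed that this holds under the sole condition $E(Y^2\mid\mathbf X)\le v^2$, that such a condition is necessary, and that the same estimator can have regret of order $v^2$ with constant probability. They constructed another estimator, depending on both $v$ and $\delta$, whose regret is at most
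$$
Cv^2\,\frac{M\log(n/M)+\log(1/\delta)}{n}\tag{1.1}
$$
with probability $1-\delta$. Tajdini, Lee, Scarlett and Jamieson [23] report (1.1) as the best known guarantee as of November 2026.

In this paper we prove an $\ell_q$-aggregation theorem under the moment condition alone. It has leading constant one, compares with the whole hull, holds in deviation, and adapts to $v$. A special case is (1.1) without the factor $\log(n/M)$. Lower bounds match the rate up to absolute constants whenever that rate is at least $v^2/n$.

Section 2 gives the notation, the building blocks and the entropy bound. Section 3 states the upper and lower bounds for $\ell_q$-aggregation, and Section 4 applies them to linear regression. A discussion follows in Section 5. Section 6 gives the general oracle inequalities, and Section 7 contains the proofs.

## 2. Preliminaries

### 2.1. Notation and definition

We observe i.i.d. copies $(\mathbf X_i,Y_i)$, $1\le i\le n$, of $(\mathbf X,Y)$. The distribution $P_X$ of $\mathbf X$ is arbitrary and unknown.

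**Assumption CM.** For some $v>0$, $E(Y^2\mid \mathbf X)\le v^2$ almost surely.

Let $f_0=E(Y\mid\mathbf X=\cdot)$, chosen so that $|f_0|\le v$ everywhere. The model of [24] satisfies CM with $v^2=L^2+\sigma^2$. We write $\|\cdot\|$ for the $L_2(P_X)$-norm and put
$$
R(f)=\|f-f_0\|^2,\qquad d^2(f_0;\mathcal F)=\inf_{f\in\mathcal F}R(f).
$$
Population and sample averages are denoted by $P$ and $P_n$, and $[z]_a=\max(-a,\min(z,a))$ denotes clipping at level $a$. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line.

Given a dictionary $f_1,\dots,f_M$, let $f_\theta=\sum_j\theta_jf_j$. For $0<q\le1$, $0<t\le\infty$ and an integer $1\le k\le M$, define
$$
\mathcal F(q,t,k)=\{f_\theta:\|\theta\|_q\le t,\ \|\theta\|_0\le k\}.
$$
The choice $k=M$ gives the $\ell_q$-hull, and $t=\infty$ gives the $\ell_0$-hull. Statements with $t<\infty$ use the normalization $\max_j\|f_j\|\le1$. Statements with $t=\infty$ need no condition on the dictionary. Let
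$$
\Lambda(m)=m\log(eM/m),\qquad \Lambda(0)=0,\qquad \ell=\log(eM).
$$
The function $\Lambda$ is increasing and concave on $[0,M]$.

A *complexity* is a function $D$ on the subsets of $\{1,\dots,M\}$ that is nondecreasing under inclusion and satisfies
$$
D(\emptyset)=0,\qquad |J|\le D(J)<\infty,\qquad D(J\cup J')\le D(J)+D(J'),\qquad \sum_Je^{-D(J)}\le3 .
$$
We write $D(\theta)$ for the complexity of the support of $\theta$.

Several constructions split the data into halves. When describing and analyzing such a construction, we let $n$ denote the size of a half, which affects only absolute constants. If $n<8$, we use the estimator $0$, for which $R(0)\le v^2$.

### 2.2. A starting estimator

Fix $\kappa=1/40$ and $B=40000$. For real $z$, let $\bar z=[z]_{11}$ and $\phi(z)=\min\{(|z|-11)_+,1\}$. For real $z_1,z_2,z,y$, put
$$
\tilde z=\frac{\bar z_1+\bar z_2}{2},\qquad w=\tilde z-\bar z,\qquad \rho^2=[z_1-z]_1^2+[z_2-z]_1^2,
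$$
and define
$$
\Gamma(z_1,z_2,z;y)=(\tilde z-y)^2-(\bar z-y)^2+\frac18\sum_{i=1}^2(\bar z_i-\bar z)^2+9\{\phi(z_1)+\phi(z_2)-2\phi(z)\},
$$
$$
\Gamma^*(z_1,z_2,z;y)=\Gamma(z_1,z_2,z;0)-2[yw]_B-\frac\kappa4\rho^2 .
$$
The function $\Gamma$ compares the midpoint of two clipped predictions with a third prediction, and charges for large values through $\phi$. Since $\Gamma(\cdot\,;y)=\Gamma(\cdot\,;0)-2yw$, the function $\Gamma^*$ is a bounded version of $\Gamma-\kappa\rho^2/4$.

Fix a complexity $D$ and a level $a>0$. Let $\lambda\ge1$ be the absolute constant of Lemma 2 below. For $\theta_1,\theta_2\in\mathbb Q^M$, define
$$
\mathrm{Crit}_a(\theta_1,\theta_2)=\sup_{\theta\in\mathbb Q^M}\left\{P_n\Gamma^*\!\left(\frac{f_{\theta_1}}a,\frac{f_{\theta_2}}a,\frac{f_\theta}a;\frac Ya\right)+\frac{3\lambda}{n}\big(D(\theta_1)+D(\theta_2)-3D(\theta)\big)\right\}.
$$
Let $(\hat\theta_{a,1},\hat\theta_{a,2})$ be the first pair, in a fixed enumeration, that comes within $1/n$ of the infimum of $\mathrm{Crit}_a$. The estimator at level $a$ is
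$$
h_a=[f_{\hat\theta_a}]_a,\qquad \hat\theta_a=(\hat\theta_{a,1}+\hat\theta_{a,2})/2 .
$$

The use of two-point combinations goes back to Audibert's star algorithm [1] and to Mendelson's midpoint procedure [18]. Our analysis of the pair uses the $Q$-aggregation functional [6, 17] restricted to such combinations. Min-max estimation with truncated loss differences is due to Audibert and Catoni [2].

### 2.3. Two algorithms for adaptation

**(Algorithm S.)** This is a variant of Lepski's method [15], with a confidence parameter $s\ge1$. On the first half of the data, compute $h_a$ for every $a$ in the grid $\mathcal G=\{12^j:j\in\mathbb Z\}$. Let $P_n'$ denote averaging over the second half. A pair $b<a$ in $\mathcal G$ is *accepted* if
$$
S(b,a):=P_n'\Big\{h_b^2-h_a^2+\frac\kappa2(h_b-h_a)^2-2[Y(h_b-h_a)]_{Ba^2}\Big\}\le\tau_a,
$$
where $\tau_a=a^2\{\lambda D(\hat\theta_a)+(\lambda+4B)s\}/n$. A level $b_0\in\mathcal G$ is *admissible* if every pair with $b_0\le b<a$ is accepted. Return $h_{\hat a}$ if a smallest admissible level $\hat a$ exists, and return $0$ otherwise.

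**(Algorithm E.)** This algorithm has no tuning parameter. It uses the Forster–Warmuth (FW) estimator on a linear space of functions. To predict at $\mathbf x$, the FW estimator appends $(\mathbf x,0)$ to the sample, fits by least squares, and multiplies the fitted value at $\mathbf x$ by one minus the leverage of that point.

**Proposition 1** ([9, 20]). *Under CM, the FW estimator $\hat g$ based on $N\ge0$ observations and a space $W$ of dimension at most $p$ satisfies $ER(\hat g)\le d^2(f_0;W)+4v^2p/(N+1)$.*

Let $K=\lceil\log_2n\rceil+1$. On the first half of the data, run Algorithm S with parameter $2^j+2$ to obtain $\check f_j$ for $1\le j<K$. Put $\check f_K=g_K=0$. Take disjoint blocks of sizes $\lfloor n/(2j^2)\rfloor$ from the second half. For $j=K-1,\dots,1$, let $g_j$ be the FW estimator on $\mathrm{span}(\check f_j,g_{j+1})$ based on block $j$. Return $g_1$.

### 2.4. Local metric entropy of clipped linear spaces

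**Theorem 1.** *Let $Q$ be any probability measure, and let $W$ be a linear space of measurable functions of dimension at most $p$. Let $r>0$ and $0<\eta\le1$. Every subset of*
$$
\{[u]_1:\ u\in W,\ \|[u]_1\|_{L_2(Q)}\le r\}
$$
*whose elements are more than $\eta r$ apart in $L_2(Q)$ has at most $\exp\{Cp\log(2/\eta)\}$ elements.*

The usual VC bound gives $Cp\log(2/(\eta r))$ in the exponent for $r\le1$. At the critical radius $r\asymp\sqrt{p/n}$, this dependence on $r$ produces a logarithm like the one in (1.1). Theorem 1 removes it, and yields the following inequality without any moment condition.

**Proposition 2.** *Let $W$ be a linear space of dimension at most $p$, and let $\mathcal H$ be a class of VC-subgraph dimension at most $p$, where $p\ge1$. Let $\mathcal A$ be a countable set of pairs $(h,\omega)$ such that*
$$
h\in\mathcal H,\qquad \omega=\tfrac14\textstyle\sum_{l=1}^4|[u_l]_1|\ \text{ for some }u_l\in W,\qquad |h|\le\omega\ \text{ pointwise}.
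$$
*For $\epsilon>0$ and $s\ge1$, with probability at least $1-e^{-s}$,*
$$
|(P_n-P)h|\le\epsilon P\omega^2+C_\epsilon\frac{p+s}n\qquad\text{for all }(h,\omega)\in\mathcal A,
$$
*where $C_\epsilon$ depends only on $\epsilon$.*

### 2.5. An insight from the entropy bound

Theorem 1 concerns balls centered at zero. It does not control the distance between two clipped functions, because these may be close even when the unclipped functions are far apart. What it controls is the clipped difference, measured by $\rho$.

The two distances differ only where one of the functions is large. There the regression function is comparatively small, so clipping reduces the loss by a definite amount. The terms $\phi$ in $\Gamma$ record this gain, and Lemma 1 below shows that it pays for the passage from one distance to the other. This is why one can compete with the unclipped linear class at the parametric rate.

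## 3. $\ell_q$-aggregation of estimates

### 3.1. The strategy

**Step I.** Divide the data into halves, and take $\lceil16\ell\rceil$ disjoint blocks of the largest possible equal size from the first half. Let $\hat\mu_j$ be the median of the block averages of $Yf_j(\mathbf X)$, and let $\hat\jmath$ maximize $|\hat\mu_j|$. If there are too few observations to form the blocks, set $\hat\jmath=1$.

**Step II.** Set
$$
D(J)=2\Lambda(|J\setminus\{\hat\jmath\}|)+I(\hat\jmath\in J).\tag{3.1}
$$

**Step III.** Using the second half and this complexity, compute $h_v$ (the **V**-strategy), the output of Algorithm S with parameter $s+2$ (the **S**-strategy), or the output of Algorithm E (the **E**-strategy).

Step I is needed only for hulls of very small radius. None of the strategies uses $q$, $t$ or $k$.

### 3.2. Minimax rates for $\ell_q$-aggregation of estimates

Following [24], we express the rate through an effective model size. For $\mathcal F=\mathcal F(q,t,k)$, let $m_*$ be the largest $m\in\{1,\dots,k\}$ such that
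$$
v\,m^{1/q}\sqrt{\frac{\log(eM/m)}n}\le t,\tag{3.2}
$$
and let $m_*=0$ if there is none. Define
$$
REG(\mathcal F)=\begin{cases}v^2\min\{1,\ \Lambda(m_*)/n\}&\text{if }m_*\ge1,\\[2pt] \min\{v^2,\ tv,\ tv\sqrt{\ell/n}\}&\text{if }m_*=0.\end{cases}
$$
For $1\le m_*<k$, this has the familiar order
$$
v^2\wedge v^{2-q}t^q\left(\frac{\log\big(e+M(v^2/(nt^2))^{q/2}\big)}{n}\right)^{1-q/2}.
$$

**Theorem 2.** *Suppose Assumption CM holds. There is an absolute constant $C$ with the following properties.*

*(i) The **V**-strategy, which uses only $v$, satisfies the following for every $s\ge1$. With probability at least $1-e^{-s}$, simultaneously for all $\mathcal F=\mathcal F(q,t,k)$,*
$$
\|\hat f-f_0\|^2\le d^2(f_0;\mathcal F)+C\Big(REG(\mathcal F)+\frac{v^2s}n\Big).\tag{3.3}
$$

*(ii) For a given $s\ge1$, the **S**-strategy, which does not use $v$, satisfies (3.3) with the same probability.*

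*(iii) The **E**-strategy, which uses neither $v$ nor $s$, satisfies, for all $\mathcal F=\mathcal F(q,t,k)$,*
$$
E\|\hat f-f_0\|^2\le d^2(f_0;\mathcal F)+C\Big(REG(\mathcal F)+\frac{v^2}n\Big).
$$

**Remark 1.** Part (iii) already strengthens Theorem 2 of [24]. The leading constant is one for the whole hull, and there is no term $\log(1+t)/n$. The errors may be heavy-tailed and may depend on $\mathbf X$, and neither $L$ nor $\sigma$ is needed. The constant $C$ is uniform in $q$.

The next theorem shows that the rate, the deviation term and the distinction between (i) and (ii) are all necessary.

**Theorem 3.** *(i) Let $n,M,v,q,t,k$ be such that $REG(\mathcal F)\ge v^2/n$, which is always the case when $m_*\ge1$. There are a design and a normalized dictionary such that, for every estimator, some distribution satisfying CM with Gaussian errors has*
$$
E\|\hat f-f_0\|^2-d^2(f_0;\mathcal F)\ge c\,REG(\mathcal F).
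$$
*If $m_*\ge1$, one can take $f_0\in\mathcal F$.*

*(ii) Let $f_1\equiv1$, $3\le s\le n$ and $t\ge v\sqrt{s/n}$. For every estimator, some distribution satisfying CM with $f_0\in\mathcal F$ has $\|\hat f-f_0\|^2\ge v^2s/(8n)$ with probability greater than $e^{-s}$.*

*(iii) Let $M=1$, $f_1\equiv1$ and $t=\infty$. For every $C$ and all sufficiently large $n$, no single estimator satisfies (3.3) with probability at least $1-e^{-s}$ for all $v$, all $s\ge1$ and all distributions satisfying CM.*

**Remark 2.** For very small $t$, the upper and lower bounds of [24] do not match, the lower bound being of order $t^2$. Theorems 2 and 3 show that the regret is linear in $t$ in this range, down to the level $v^2/n$.

## 4. Linear regression under arbitrary random design

Take $\mathbf X\in\mathbb R^M$ and $f_j(\mathbf x)=x_j$. We assume neither that $f_0$ is linear nor that $\mathbf X$ has any moments. The case $t=\infty$ of Theorem 2 reads as follows.

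**Theorem 4.** *Suppose CM holds and $0<\delta\le1/e$. The **V**-strategy, and the **S**-strategy with $s=\log(1/\delta)$, each satisfy with probability at least $1-\delta$*
$$
\|\hat f-f_0\|^2\le\inf_{\theta\in\mathbb R^M}\left\{\|f_\theta-f_0\|^2+Cv^2\,\frac{\Lambda(\|\theta\|_0\vee1)+\log(1/\delta)}n\right\}.
$$
*In particular, the excess risk over the best linear predictor is at most*
$$
Cv^2\,\frac{M+\log(1/\delta)}n .
$$

By Theorem 3, the last bound is optimal for $M\le n$ and $3\le\log(1/\delta)\le n$.

**Remark 3.** Suppose $f_0$ is linear and $E(|Y|^\alpha\mid\mathbf X)\le\nu$ for some $1<\alpha\le2$. The distribution-free reduction in [23] turns any method with regret $v^2r(n,\delta)$ under CM into one that uses $2n$ observations and satisfies
$$
\|\hat f-f_0\|\le C\nu^{1/\alpha}\{r(n,\delta/2)+\log(4/\delta)/n\}^{1-1/\alpha}
$$
with probability $1-\delta$. Theorem 4 therefore removes the factor $\log(n/M)$ from their bound as well.

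## 5. Discussion

For aggregation under a bounded conditional second moment, an unknown random design costs only a constant factor in the regret. The effective model size of [24] continues to determine the rate when the leading constant is one and the bound is required in deviation.

Two features of the results cannot be removed in this generality. An estimator that always returns an unclipped linear combination can have regret of order $v^2$, and $v^2$ cannot be replaced by the noise variance. Both facts are explained in [20].

We have not optimized the constants, and we do not claim that the estimators can be computed efficiently. Our upper bounds always contain the term $v^2/n$, so they do not identify the minimax regret of a single hull for which $REG(\mathcal F)$ is of smaller order than this.

## 6. General oracle inequalities for random design

**Theorem 5.** *Suppose CM holds. For an arbitrary dictionary and any complexity $D$, define the index of resolvability*
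$$
IR(s)=\inf_{\theta\in\mathbb R^M}\Big\{R(f_\theta)+Cv^2\,\frac{D(\theta)+s}{n}\Big\},
$$
*where $C$ is a sufficiently large absolute constant.*

*(i) For every $s\ge1$, $R(h_v)\le IR(s)$ with probability at least $1-e^{-s}$.*

*(ii) For $s\ge1$, the output of Algorithm S with parameter $s+2$ satisfies $R(\hat f)\le IR(s)$ with probability at least $1-e^{-s}$.*

*(iii) The output of Algorithm E satisfies $ER(\hat f)\le IR(1)$.*

**Remark 4.** The theorem covers any finite collection of linear models with dimensions $p_i$ and prior probabilities $\pi_i$. Take as the dictionary a disjoint union of their bases, and let $D(J)$ be the sum of $2p_i+\log(1/\pi_i)$ over the bases that meet $J$. Then $\sum_Je^{-D(J)}\le\prod_i(1+\pi_i)\le e$.

## 7. Proofs

Besides symmetrization and Dudley's entropy integral, we use three standard facts.

**(F1)** A class of VC-subgraph dimension at most $p$ with envelope $F$ can be covered by $\exp\{Cp\log(2/\eta)\}$ balls of radius $\eta\|F\|_{L_2(Q)}$ in $L_2(Q)$, for every $Q$ and $0<\eta\le1$ [25, Theorem 2.6.7]. A linear space of dimension $p$ has VC-subgraph dimension at most $p+1$. Clipping at a fixed nonnegative function does not increase this dimension.

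**(F2)** Suppose a family of sets has $p$ real parameters, and membership is determined by a Boolean combination of a bounded number of polynomial inequalities of bounded degree in those parameters. Then its VC dimension is at most $Cp$ [10, Theorem 2.2].

**(F3)** Let $Z=\sup_g|(P_n-P)g|$ over a countable class with $|g|\le1$ and $Pg^2\le r^2$. Then $Z\le2EZ+C(r\sqrt{y/n}+y/n)$ with probability at least $1-e^{-y}$ (Talagrand's inequality; see [5]).

### Proof of Theorem 1

We draw a random sample that avoids the set where a given function is large. This device is modeled on the counting of small cuts and of low-weight codewords [13, 14]. We combine it with the leave-one-out identity for leverages, as used in [9].

For $r\ge1/2$ the result follows from (F1), so let $r<1/2$. Let $\mathcal U\subset W$ be a finite set whose clipped versions have norm at most $r$ and are more than $\eta r$ apart. Write $u(z)=\alpha_u^\top\psi(z)$, where the $p$ coordinates of $\psi$ span $W$. Choose $\epsilon>0$ such that $\epsilon|\alpha_u|^2\le p$ for all $u\in\mathcal U$.

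Let $N=\lceil p/r^2\rceil$, so that $Nr^2\le5p/4$. Draw $z_1,\dots,z_N$ independently from $Q$, and put
$$
G=\epsilon I+\sum_{i=1}^N\psi(z_i)\psi(z_i)^\top,\qquad \beta(z)=\psi(z)^\top G^{-1}\psi(z).
$$

*Step 1: one sample serves many functions.* Fix $u\in\mathcal U$ and let $A_u=\{|u|\le1\}$. Since $Q(A_u^c)\le r^2$, all the $z_i$ lie in $A_u$ with probability at least $(1-r^2)^N\ge e^{-3p}$. Conditionally on this event, they are i.i.d. from $Q_u=Q(\cdot\mid A_u)$. Denote the conditional expectation by $E_u$. Then
$$
E_u\,\alpha_u^\top G\alpha_u\le p+\frac{Nr^2}{1-r^2}\le3p .
$$

Let $z_{N+1}$ be a further draw from $Q_u$, and put $G_+=G+\psi(z_{N+1})\psi(z_{N+1})^\top$. The $N+1$ variables $\psi(z_i)^\top G_+^{-1}\psi(z_i)$ are exchangeable, and their sum is at most $p$. By the Sherman–Morrison formula, the last one equals $\beta(z_{N+1})/(1+\beta(z_{N+1}))$. Hence
$$
E_u\,Q(\beta\wedge1)\le Q(A_u^c)+2E_uQ_u\frac{\beta}{1+\beta}\le r^2+\frac{2p}{N+1}\le3r^2 .
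$$

By Markov's inequality, the two conditions
$$
\alpha_u^\top G\alpha_u\le12p,\qquad Q(\beta\wedge1)\le12r^2\tag{7.1}
$$
hold together with unconditional probability at least $e^{-3p}/2$. Averaging over $u$, we find one sample for which (7.1) holds for all $u$ in a subset $\mathcal U'$ with $|\mathcal U'|\ge e^{-3p}|\mathcal U|/2$. Fix this sample and let $A=\{\beta>1\}$. Then $Q(A)\le12r^2$.

*Step 2: covering on $A$.* If $Q(A)>0$, apply (F1) to $Q(\cdot\mid A)$. This partitions $\mathcal U'$ into at most $\exp\{Cp\log(2/\eta)\}$ cells, within each of which
$$
\|([u]_1-[u']_1)I_A\|_{L_2(Q)}\le\sqrt{Q(A)}\,\eta/7\le\eta r/2 .
$$
If $Q(A)=0$, one cell suffices.

*Step 3: covering on $A^c$.* Let $\Sigma=Q(\psi\psi^\top I_{A^c})$. Then $\mathrm{tr}(G^{-1}\Sigma)=Q(\beta I_{A^c})\le12r^2$. Put
$$
H=\frac{G}{12p}+\frac{16\,\Sigma}{\eta^2r^2}.
$$
The ellipsoid $\mathcal E=\{\alpha:\alpha^\top G\alpha\le12p\}$ contains the unit ball $\mathcal B$ of the norm $(\alpha^\top H\alpha)^{1/2}$. By the usual volume argument and the arithmetic–geometric mean inequality, the number of translates of $\mathcal B$ needed to cover $\mathcal E$ is at most
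$$
3^p\frac{\mathrm{vol}\,\mathcal E}{\mathrm{vol}\,\mathcal B}=3^p\det\Big(I+\frac{192p}{\eta^2r^2}G^{-1}\Sigma\Big)^{1/2}\le3^p\Big(1+\frac{2304}{\eta^2}\Big)^{p/2}.
$$
If $\alpha_u$ and $\alpha_{u'}$ lie in the same translate, then $\|(u-u')I_{A^c}\|_{L_2(Q)}\le\eta r/2$. The same bound holds after clipping.

Two elements of $\mathcal U'$ that share both a cell and a translate have clipped versions less than $\eta r$ apart, so they coincide. Thus $|\mathcal U'|\le\exp\{Cp\log(2/\eta)\}$, and the theorem follows. ∎

### Proof of Proposition 2

Fix a probability measure $Q$ and $r>0$, and consider the pairs in $\mathcal A$ with $Q\omega^2\le r^2$. Each of the four clipped functions in $\omega$ has norm at most $4r$. By Theorem 1, these $\omega$ have an $\eta r$-net, chosen from among themselves, with at most $\exp\{Cp\log(2/\eta)\}$ elements.

If $\omega_0$ is the net point nearest to $\omega$, then $|h-[h]_{\omega_0}|\le|\omega-\omega_0|$. The class $\{[h]_{\omega_0}:h\in\mathcal H\}$ has envelope $\omega_0$, whose norm is at most $r$, so (F1) applies to it. Also $|\omega^2-\omega_0^2|\le2|\omega-\omega_0|$. It follows that the functions $h$ and $\omega^2$ from these pairs have $L_2(Q)$-entropy at most $Cp\log(2/\eta)$ at scale $\eta r$. All of them have norm at most $r$.

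Now define
$$
Z_r=\sup\big\{|(P_n-P)h|\vee|(P_n-P)\omega^2|:\ (h,\omega)\in\mathcal A,\ P\omega^2\le r^2\big\},
$$
with $\sup\emptyset=0$. Every pair in this supremum satisfies $P_n\omega^2\le r^2+Z_r$. Apply the entropy bound with $Q=P_n$ and radius $(r^2+Z_r)^{1/2}$. Symmetrization, Dudley's integral and Jensen's inequality give
$$
EZ_r\le C\sqrt{p/n}\,\sqrt{r^2+EZ_r}.
$$
Therefore $EZ_r\le C(r\sqrt{p/n}+p/n)$.

Apply (F3) with $r_j^2=2^j/n$ and $y=s+j+1$ for each $j\ge0$. With probability at least $1-e^{-s}$, for all $j$,
$$
Z_{r_j}\le\frac\epsilon4r_j^2+C_\epsilon\frac{p+s+j}n\le\frac\epsilon2r_j^2+C'_\epsilon\frac{p+s}n .
$$
For a given pair, take the least $j$ with $P\omega^2\le r_j^2$. Then $r_j^2\le2P\omega^2+1/n$, and the result follows. ∎

### Two lemmas

**Lemma 1.** *Let $|y|\le1$, $12\le T\le\infty$ and $h=[(z_1+z_2)/2]_1$. Then*
$$
(h-y)^2-([z]_T-y)^2+\kappa(h-[z]_T)^2\le\Gamma(z_1,z_2,z;y)-\kappa\rho^2 .
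$$

*Proof.* Put $\Phi=\phi(z_1)+\phi(z_2)$, $h'=[\tilde z]_1$ and $\Delta=[z]_T-\bar z$. We have
$$
|h-h'|\le\min\Big\{2,\tfrac12\sum_i|z_i-\bar z_i|\Big\}\le2\Phi,\qquad (h-h')^2\le4\Phi,\qquad|\Delta|\ge\phi(z).
$$
Since $|y|\le1$,
$$
(h-y)^2\le(h'-y)^2+8\Phi\le(\tilde z-y)^2-(\tilde z-h')^2+8\Phi,
$$
$$
([z]_T-y)^2\ge(\bar z-y)^2+\Delta^2+20\phi(z).
$$
Consequently $\Gamma-(h-y)^2+([z]_T-y)^2$ is at least
$$
U:=(\tilde z-h')^2+\Delta^2+\frac18\sum_i(\bar z_i-\bar z)^2+\Phi+2\phi(z).
$$

On the other hand,
$$
(h-[z]_T)^2\le4\{(h-h')^2+(h'-\tilde z)^2+(\tilde z-\bar z)^2+\Delta^2\}\le16U .
$$
Moreover $|[z_i-z]_1|\le|\bar z_i-\bar z|+\phi(z_i)+\phi(z)$ and $\phi^2\le\phi$, so $\rho^2\le24U$. As $\kappa=1/40$, the lemma follows. ∎

From now on, given a level $a$ and vectors $\theta_1,\theta_2,\theta$, the functions $\rho^2$, $w$, $\Gamma$ and $\Gamma^*$ are evaluated at
$$
(z_1,z_2,z)=(f_{\theta_1},f_{\theta_2},f_\theta)(\mathbf X)/a .
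$$
The last argument is $f_0(\mathbf X)/a$ in $\Gamma$ and $Y/a$ in $\Gamma^*$. We write $D_i=D(\theta_i)$.

**Lemma 2.** *There is an absolute constant $\lambda\ge1$ with the following property. For $s\ge1$, each of the inequalities below holds with probability at least $1-e^{-s}$, simultaneously for all $\theta_1,\theta_2,\theta\in\mathbb Q^M$ and all $a\in\mathcal G\cup\{v\}$ with $a\ge v$:*
$$
\Big|P_n\Gamma^*-P\Gamma+\frac\kappa4P\rho^2\Big|\le\frac\kappa4P\rho^2+\frac\lambda n\{D_1+D_2+D(\theta)+s\},\tag{7.2}
$$
$$
P_n'(\Gamma-\kappa\rho^2)\le P\Big(\Gamma-\frac\kappa2\rho^2\Big)+\frac\lambda n\{D_1+D_2+D(\theta)+s\}.\tag{7.3}
$$

*Proof.* We have
$$
|\bar z_i-\bar z|\le22|[z_i-z]_1|,\qquad|\phi(z_i)-\phi(z)|\le|[z_i-z]_1|,\qquad|w|\le\tfrac12\sum_i|z_i-z| .
$$
It follows that $w^2\le242\rho^2$. It also follows that $|\Gamma^*|$ and $|\Gamma-\kappa\rho^2|$ are both at most $C_1\omega$, where $C_1$ is an absolute constant and
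$$
\omega=\frac14\sum_{i=1}^2\Big(|[z_i-z]_1|+|[(Y/a)(z_i-z)]_1|\Big).
$$
Since $E(Y^2/a^2\mid\mathbf X)\le1$, Jensen's inequality gives $P[(Y/a)(z_i-z)]_1^2\le P[z_i-z]_1^2$. Hence $P\omega^2\le P\rho^2$.

Fix the union $J$ of the three supports. Let $W_J$ be the span of the functions $y$, $f_0(\mathbf x)$, $f_j(\mathbf x)$ and $yf_j(\mathbf x)$, $j\in J$. Its dimension is at most $2|J|+2$. For every $a$, it contains all the arguments of $\Gamma$ and $\Gamma^*$, and the four functions that are clipped in $\omega$.

The functions $\Gamma^*$ and $\Gamma-\kappa\rho^2$ are piecewise polynomial, with a fixed finite description. By (F2), the classes obtained by letting their arguments range over $W_J$ have VC-subgraph dimension at most $C(|J|+1)$.

Apply Proposition 2 to each of these classes divided by $C_1$, with $\epsilon=\kappa/(8C_1)$ and with $s+D(J)+2$ in place of $s$. Take a union bound over $J$, and use $|J|\le D(J)\le D_1+D_2+D(\theta)$. For each of the two functions, with probability at least $1-e^{-s}$, the sample and population averages differ by at most
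$$
\frac\kappa8P\rho^2+\frac\lambda n\{D_1+D_2+D(\theta)+s\}.
$$
This proves (7.3).

For (7.2) it remains to bound the bias. From $|x-[x]_B|\le x^2/(4B)$ we get
$$
\Big|P\Gamma^*-P\Gamma+\frac\kappa4P\rho^2\Big|\le\frac{Pw^2}{2B}\le\frac{121}BP\rho^2\le\frac\kappa8P\rho^2 .\qquad∎
$$

### Proof of Proposition 1

We include the short argument for completeness. Consider $N+1$ observations. Let $H_i$ be their leverages, and let $r_i$ be the least squares fitted value minus $Y_i$. When observation $i$ is left out, the FW prediction at $\mathbf X_i$ is $(1-H_i)(r_i+Y_i-H_iY_i)$. Its error is $(1-H_i)r_i-H_i(2-H_i)Y_i$. By convexity, the squared error is at most $r_i^2+4H_iY_i^2$.

Sum over $i$ and take expectations. The result follows from exchangeability and the bounds
$$
E\sum_ir_i^2\le(N+1)\inf_{g\in W}E(g(\mathbf X)-Y)^2,\qquad E\sum_iH_iY_i^2\le v^2p.\qquad∎
$$

### Proof of Theorem 5

**(i)** Work on the event (7.2), and fix any level $a\ge v$ covered by it. Put $u_\theta=[f_\theta/a]_{11}$ and
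$$
V(\theta_1,\theta_2)=\sum_{i=1}^2\Big\{\frac12P(u_{\theta_i}-f_0/a)^2+9P\phi(f_{\theta_i}/a)+\frac{4\lambda D_i}n\Big\}-\frac18P(u_{\theta_1}-u_{\theta_2})^2 .
$$
By the parallelogram identity,
$$
2V(\theta_1,\theta_2)-V(\theta_1,\theta)-V(\theta,\theta_2)=P\Gamma+\frac{4\lambda}n\{D_1+D_2-2D(\theta)\}.
$$
The function $V$ is bounded below. If $(\theta_1,\theta_2)$ minimizes it over rational pairs to within $\epsilon$, the left side is at most $2\epsilon$ for every rational $\theta$. The upper bound on $P_n\Gamma^*$ in (7.2) then gives $\mathrm{Crit}_a(\theta_1,\theta_2)\le2\epsilon+\lambda s/n$. Thus $\inf\mathrm{Crit}_a\le\lambda s/n$.

Now take $(\theta_1,\theta_2)=(\hat\theta_{a,1},\hat\theta_{a,2})$, whose criterion is at most $(\lambda s+1)/n$. The lower bound on $P_n\Gamma^*$ in (7.2) yields
$$
P\Big(\Gamma-\frac\kappa2\rho^2\Big)+\frac{2\lambda}n(D_1+D_2)\le\frac{10\lambda}n\{D(\theta)+s\}\tag{7.4}
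$$
for all rational $\theta$. The integrand is bounded and continuous in $\theta$. Approximating by rational vectors with the same support therefore extends (7.4) to all $\theta\in\mathbb R^M$.

Apply Lemma 1 with $T=\infty$, multiply by $a^2$, and use $D(\hat\theta_a)\le D_1+D_2$. We obtain
$$
R(h_a)+\frac{2\lambda a^2}nD(\hat\theta_a)\le R(f_\theta)+\frac{10\lambda a^2}n\{D(\theta)+s\}\qquad\text{for all }\theta\in\mathbb R^M.\tag{7.5}
$$
The choice $a=v$ proves (i).

**(ii)** We show that Algorithm S with parameter $s$ fails with probability at most $4e^{-s}$. Replacing $s$ by $s+2$ then gives the statement. Let $a_0\in\mathcal G$ satisfy $v\le a_0<12v$. For a pair $b<a$, write $g=h_b-h_a$.

*The level $a_0$ is admissible.* Suppose (7.2) and (7.3) hold, and let $a_0\le b<a$. Use (7.3) and (7.4) at level $b$ with $\theta=\hat\theta_a$, and then Lemma 1 with $T=a/b\ge12$. This gives
$$
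P_n'\{(h_b-f_0)^2-(h_a-f_0)^2+\kappa g^2\}\le\frac{11\lambda b^2}n\{D(\hat\theta_a)+s\}\le\frac{\lambda a^2}n\{D(\hat\theta_a)+s\}.
$$
Hence the pair is accepted provided that
$$
2P_n'\{f_0g-[Yg]_{Ba^2}\}\le\frac\kappa2P_n'g^2+\frac{4Ba^2s}n.\tag{7.6}
$$

To verify (7.6), condition on the first half of the data and on the design points of the second half. Write $a=12^ja_0$ with $j\ge1$. For the observations in the second half, put $\xi_i=[Y_ig(\mathbf X_i)]_{Ba^2}/(Ba^2)$, which lies in $[-1,1]$. We have $e^{-jx}\le1-jx+e^jx^2$ for $|x|\le1$, and $e^jv^2\le a^2$. Therefore
$$
\log Ee^{j(E\xi_i-\xi_i)}\le e^jE\xi_i^2\le\frac{g(\mathbf X_i)^2}{B^2a^2}.
$$
By Chernoff's bound, with probability at least $1-e^{-2js}$,
$$
\sum_i(E\xi_i-\xi_i)\le\frac{nP_n'g^2}{B^2a^2}+2s .
$$
Also $|f_0(\mathbf X_i)g(\mathbf X_i)-Ba^2E\xi_i|\le g(\mathbf X_i)^2/(4B)$. Since $5/(2B)\le\kappa/2$, these two bounds imply (7.6).

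There are $j$ choices of $b$ for each $j$, and $\sum_{j\ge1}je^{-2js}\le e^{-s}$. So with probability at least $1-3e^{-s}$, the level $a_0$ is admissible and (7.5) holds at $a_0$.

*No poor level is selected.* Condition on the first half of the data only. For a fixed $b<a_0$, the statistic $S(b,a_0)$ is an average of i.i.d. variables. They are bounded by $Ca_0^2$, have second moment at most $Ca_0^2\|g\|^2$, and have mean at least $R(h_b)-R(h_{a_0})+\kappa\|g\|^2/4$. By Bernstein's inequality, there is an absolute constant $C_2$ such that
$$
S(b,a_0)\ge R(h_b)-R(h_{a_0})-C_2a_0^2s/n\tag{7.7}
$$
with probability at least $1-e^{-s}$.

Call a level $b<a_0$ *poor* if $R(h_b)>R(h_{a_0})+\tau_{a_0}+C_2a_0^2s/n$. This property depends only on the first half of the data.

- If a poor level exists, apply (7.7) to the largest one, $b^*$. Then the pair $(b^*,a_0)$ is not accepted, so no level at or below $b^*$ is admissible. Thus $b^*<\hat a\le a_0$.
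- If no poor level exists, the output is either $h_b$ for some $b\le a_0$, or $0$. The latter is the uniform limit of $h_b$ as $b\to0$.

In both cases, with probability at least $1-4e^{-s}$,
$$
R(\hat f)\le R(h_{a_0})+\frac{\lambda a_0^2}nD(\hat\theta_{a_0})+\frac{Ca_0^2s}n .
$$
Now (7.5) at $a_0$, together with $a_0<12v$, proves (ii).

**(iii)** Condition on the first half of the data. By Proposition 1, step $j$ of Algorithm E costs at most $16v^2j^2/n$ in expectation, relative to either of its two inputs. The conditional expectation of $R(g_1)$ is therefore at most
$$
\min_{1\le j\le K}\{R(\check f_j)+16v^2j^3/n\}.
$$
Let $j^*$ be the least $j$ with $R(\check f_j)\le IR(2^j)$, where $IR$ has the constant from part (ii). This index exists because $R(\check f_K)\le v^2\le v^22^K/n$. By part (ii), $\Pr(j^*>j)\le e^{-2^j}$. So $E2^{j^*}$ and $E(j^*)^3$ are bounded by absolute constants. Evaluating the minimum at $j^*$ and taking expectations proves (iii). ∎

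### Proof of Theorem 2

The function (3.1) is a complexity. Monotonicity and subadditivity follow from the properties of $\Lambda$. Since $\binom Mm\le e^{\Lambda(m)}$ and $\Lambda(m)\ge m$,
$$
\sum_Je^{-D(J)}\le(1+e^{-1})\sum_{m\ge0}e^{-m}<3 .
$$
We apply Theorem 5 conditionally on Step I. It remains to bound
$$
U=\inf_\theta\{R(f_\theta)+Cv^2D(\theta)/n\}-d^2(f_0;\mathcal F).
$$
The choice $\theta=0$ always gives $U\le v^2$.

*Case $m_*=k$.* Every coefficient vector allowed in $\mathcal F$ has $D(\theta)\le2\Lambda(k)+1$. Hence $U\le C\,REG(\mathcal F)$.

*Case $1\le m_*<k$.* Let $m=m_*+1$. We use the Maurey-type approximation from the proof of Theorem 1(ii) in [24]. Given $\|\theta\|_q\le t$, keep the coordinates larger than $tm^{-1/q}$ in absolute value. There are at most $m$ of them, and the remaining coordinates have $\ell_1$-norm at most $tm^{1-1/q}$.

The remaining part of $f_\theta$ is thus the mean of a random function that equals either $0$ or one of the functions $\pm tm^{1-1/q}f_j$. Replace it by the average of $m$ independent copies. Some realization gives a vector $\theta'$ with $\|\theta'\|_0\le2m\le4m_*$ and
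$$
R(f_{\theta'})\le R(f_\theta)+t^2m^{1-2/q}.
$$
Because $m$ violates (3.2), we have $t^2m^{1-2/q}<v^2\Lambda(m)/n\le2v^2\Lambda(m_*)/n$. Also $D(\theta')\le8\Lambda(m_*)+1$. Hence $U\le C\,REG(\mathcal F)$.

*Case $m_*=0$.* Here $t<v\sqrt{\ell/n}$. Let $\mu_j=P(f_jf_0)$ and $\mu^*=\max_j|\mu_j|$, so that $\mu^*\le v$. Since $\|\theta\|_1\le\|\theta\|_q$,
$$
d^2(f_0;\mathcal F)\ge\|f_0\|^2-2t\mu^* .
$$
So the choice $\theta=0$ gives $U\le2tv$. Furthermore, for every $j$,
$$
R(t\,\mathrm{sign}(\mu_j)f_j)-d^2(f_0;\mathcal F)\le2t(\mu^*-|\mu_j|)+t^2.\tag{7.8}
$$

Let $\Omega$ be the event $\{\mu^*-|\mu_{\hat\jmath}|\le Cv\sqrt{\ell/n}\}$. Each variable $Yf_j(\mathbf X)$ has variance at most $v^2$. By the inequalities of Chebyshev and Hoeffding, each median satisfies $|\hat\mu_j-\mu_j|\le Cv\sqrt{\ell/n}$ except with probability $e^{-2\ell}$. Hence $\Pr(\Omega^c)\le e^{-\ell}$. If the blocks could not be formed, then $n\le C\ell$ and $\Omega$ always holds.

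Use (7.8) with $j=\hat\jmath$ on $\Omega$, and with a maximizer of $|\mu_j|$ on $\Omega^c$. This gives
$$
U\le C\,REG(\mathcal F)+Cv^2\,\frac{1+\ell I_{\Omega^c}}n .
$$
The event $\Omega$ does not depend on $\mathcal F$. Moreover $\Pr(\ell I_{\Omega^c}>s)\le e^{-s}$ and $E\,\ell I_{\Omega^c}\le1$.

Part (iii) follows at once. For parts (i) and (ii), note that the proof of Theorem 5 with parameter $s+2$ has failure probability at most $4e^{-s-2}$. The event $\{\ell I_{\Omega^c}>s+2\}$ adds at most $e^{-s-2}$, and $5e^{-2}<1$. ∎

### Proof of Theorem 3

**(i)** Put $m=m_*\vee1$, $N=\lfloor M/m\rfloor$ and $\ell_m=\log(eM/m)$. Let $\mathbf X=(Z,r_1,\dots,r_N)$ have independent coordinates, with $Z$ uniform on $\{1,\dots,m\}$ and each $r_j$ uniform on $\{\pm1\}$. The dictionary consists of the orthonormal functions $f_{b,j}=\sqrt m\,I(Z=b)r_j$, padded with zero functions.

Let the errors be $N(0,\sigma^2)$ with $\sigma^2=v^2/2$. For a small absolute constant $c_0\le1$, set $\gamma^2=c_0\sigma^2\min\{1,\Lambda(m)/n\}$. Draw $\zeta_1,\dots,\zeta_m$ independently and uniformly from the $2N$ signed coordinate vectors of $\mathbb R^N$, and let
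$$
f_0=\frac\gamma{\sqrt m}\sum_{b,j}\zeta_{b,j}f_{b,j}.
$$
Then $|f_0|=\gamma$, so CM holds.

Let $\hat\zeta_b$ be the conditional mean of $\zeta_b$ given the data and the other $\zeta$'s. By Bessel's inequality, every estimator has Bayes risk at least
$$
\frac{\gamma^2}m\sum_b\big(1-E|\hat\zeta_b|^2\big).
$$

Fix $b$ and the other $\zeta$'s. Let $E_0$ refer to the model with zero signal on $\{Z=b\}$. Let $L_{j,\pm}$ be the likelihood ratios, with respect to this model, of the $2N$ possible values of $\zeta_b$. Let $\mathbf L$ be the vector with coordinates $(L_{j,+}-L_{j,-})/(2N)$. Since $|\hat\zeta_b|\le1$,
$$
E|\hat\zeta_b|^2=E\langle\hat\zeta_b,\zeta_b\rangle=E_0\langle\hat\zeta_b,\mathbf L\rangle\le(E_0|\mathbf L|^2)^{1/2}.
$$
With $x=n\gamma^2/(m\sigma^2)\le c_0\ell_m$, direct calculation gives
$$
E_0L_{j,\pm}^2=\Big(1+\frac{e^{\gamma^2/\sigma^2}-1}m\Big)^n\le e^{2x},\qquad E_0L_{j,+}L_{j,-}=\Big(1-\frac{1-e^{-\gamma^2/\sigma^2}}m\Big)^n\ge1-x .
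$$
Since $2N\ge M/m=e^{\ell_m-1}$,
$$
E_0|\mathbf L|^2\le\frac{3xe^{2x}}{2N}\le3c_0\ell_m\,e^{1-(1-2c_0)\ell_m}\le\frac1{4\ell_m^2}
$$
for all $\ell_m\ge1$, provided $c_0$ is small enough. The Bayes risk is therefore at least $\gamma^2(1-1/(2\ell_m))$.

If $m_*\ge1$, then $f_0$ has $m\le k$ nonzero coefficients, each of size $\gamma/\sqrt m\le v\sqrt{\ell_m/n}$. By (3.2), $f_0\in\mathcal F$. The regret is at least $\gamma^2/2\ge c\,REG(\mathcal F)$.

If $m_*=0$, then $m=1$. Put $\vartheta=\min\{1,\sqrt{\ell/n}\}$ and $t'=t\wedge\gamma$, and note that $\gamma=\sqrt{c_0/2}\,v\vartheta$. The hypothesis $REG(\mathcal F)\ge v^2/n$ gives $t\ge v/(n\vartheta)\ge v\vartheta/\ell$. Hence $t'\ge\gamma/\ell$. Since $d^2(f_0;\mathcal F)\le(\gamma-t')^2\le\gamma^2-\gamma t'$, the regret is at least
$$
\gamma t'-\frac{\gamma^2}{2\ell}\ge\frac{\gamma t'}2\ge c\min\{tv\vartheta,\ v^2\vartheta^2\}\ge c\,REG(\mathcal F).
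$$
The last step uses $t<v\sqrt{\ell/n}$.

**(ii)** Take $f_0\equiv\pm\gamma$ with $\gamma^2=v^2s/(8n)$, and $N(0,v^2/2)$ errors. The Kullback–Leibler divergence between the two samples is $s/2$. By the Bretagnolle–Huber inequality, every test between them has an error probability of at least $e^{-s/2}/4$, which exceeds $e^{-s}$ for $s\ge3$. The test that chooses the constant nearer to $\hat f$ can err only if $\|\hat f-f_0\|\ge\gamma$.

**(iii)** This is a version of the obstruction to mean estimation at all confidence levels found in [8]. Let the design be a single point. Let $\Pr_j$ be the law of the sample when $Y$ is Bernoulli$(j/n)$, so that CM holds with $v^2=j/n$. Suppose an estimator satisfies $(\hat f-f_0)^2\le Cv^2s/n$ with probability at least $1-e^{-s}$ for all $v$ and all $s\ge1$.

Fix an integer $j\ge\max(4C,2)$, and let $n>j$. Consider the event $A=\{n\hat f\ge j/2,\ \sum_iY_i\le4j\}$. The assumed bound with $s=1$ and Markov's inequality give $\Pr_j(A)\ge1-e^{-1}-1/4>1/3$.

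On $A$, the likelihood ratio of $\Pr_1$ to $\Pr_j$ is at least $j^{-4j}$. Hence $\Pr_1(A)>e^{-s}$ for $s=5j\log j$. The assumed bound under $\Pr_1$ then forces $(j/2-1)^2\le5Cj\log j$, which is false for large $j$. ∎
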